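\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp finite-time rigidity for the Ricci flow in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Brendle, the only simply connected noncompact ancient $\kappa$-solutions in dimension $3$ are the shrinking cylinder and the Bryant soliton.

We extend this theorem, with optimal error terms, to flows that are not ancient. A complete noncollapsed flow of bounded curvature differs near a point $(x,t)$ from one of the two models by at most $C/\log(tR)$, unless it is compact with positive Ricci curvature. If the sectional curvature is nonnegative, the error is at most $C\sqrt{\log(tR)/(tR)}$. Neither rate can be improved.
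\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The regions of large curvature in a three-dimensional Ricci flow are described by two theorems. Perelman \cite{Perelman1} showed that they are approximated by ancient $\kappa$-solutions. Brendle \cite{Brendle} showed that a noncompact ancient $\kappa$-solution is the Bryant soliton or is covered by the shrinking cylinder. Hence a noncompact, noncollapsed flow which has existed for a long time, measured at the curvature scale, is locally close to one of these two solutions. The theorems do not say how close it is, because the classification applies only after an infinite amount of time.

In this paper we determine the size of the error. By a \emph{model} we mean a round shrinking cylinder $S^2\times\mathbb{R}$ or the Ricci flow of a Bryant soliton, of any scale. A flow $(M,g(t))$, $t\in[0,T]$, is called $\kappa$-noncollapsed if $\operatorname{vol}B_{g(t)}(x,\rho)\geq\kappa\rho^3$ whenever $\rho^2\leq t$ and $|\mathrm{Rm}|\leq\rho^{-2}$ on $B_{g(t)}(x,\rho)\times[t-\rho^2,t]$. All manifolds are connected.

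\begin{definition}
Let $R(x,t)=r^{-2}$ and let $L$ be a positive integer. The flow is \emph{$(\eps,L)$-close to a model at $(x,t)$} if there are a model $(\bar M,\bar g)$, a point $\bar x$ with $R(\bar x,0)=1$, and a local diffeomorphism $\phi:B_{\bar g(0)}(\bar x,L)\to M$ with $\phi(\bar x)=x$ such that
\[\|r^{-2}\phi^*g(t+r^2s)-\bar g(s)\|_{C^L}\leq\eps\qquad\text{for all }s\in[-L^2,0].\]
\end{definition}

The first result needs no assumption on the sign of the curvature.

\begin{theorem}
\label{thm.a}
For all $\kappa$ and $L$ there is a constant $C$ with the following property. Let $(M,g(t))$, $t\in[0,T]$, be a complete, $\kappa$-noncollapsed three-dimensional Ricci flow with bounded curvature. If $M$ is compact, assume that the Ricci curvature of $g(T)$ is not everywhere positive. Then, at each point $(x,t)$ with $tR\geq C$, the flow is $(\eps,L)$-close to a model, where
\[\eps=\frac{C}{\log(tR)}.\]
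\end{theorem}

If one keeps the curvature condition of Brendle's theorem and gives up only the infinite past, the error is much smaller.

\begin{theorem}
\label{thm.b}
If in addition the sectional curvature is nonnegative, then Theorem \ref{thm.a} holds with
\[\eps=C\sqrt{\frac{\log(tR)}{tR}}.\]
\end{theorem}

Both bounds are optimal, including the logarithm in the second.

\begin{theorem}
\label{thm.c}
Let $L\geq5$. In neither of Theorems \ref{thm.a} and \ref{thm.b} can $\eps$ be replaced by a function of $tR$ which is $o(\eps)$ as $tR\to\infty$. In each case this fails for one fixed noncompact flow, as $t$ approaches its singular time.
\end{theorem}

For compact manifolds we obtain a rate in \cite[Corollary 1.4]{Brendle}.

\begin{corollary}
Suppose that a Ricci flow on a compact three-manifold becomes singular in finite time and does not shrink to a round point. Then for every $L$ there is a constant $C$ such that the flow is $(C/\log R,L)$-close to a model wherever $R\geq C$.
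\end{corollary}

Indeed, such a flow is noncollapsed by \cite{Perelman1}, and it never has positive Ricci curvature by \cite{Hamilton1}.

\begin{remark}
For an ancient solution the initial time can be sent to $-\infty$. The error then vanishes, so both theorems contain Brendle's classification. They do not reprove it, since we use it to identify blow-up limits. Our constants come from compactness arguments and are not explicit. The exception in Theorem \ref{thm.a} is needed because of the compact ancient $\kappa$-solutions. We do not estimate the distance of a compact flow with positive Ricci curvature from those solutions.
\end{remark}

We briefly discuss earlier work. Bamler and Kleiner \cite{BK1} gave another proof of the rotational symmetry of ancient $\kappa$-solutions in dimension $3$, and Brendle, Daskalopoulos, and \v Se\v sum \cite{BDS} classified the compact ones. Extensions to higher dimensions were obtained by Brendle and Naff \cite{BN}, Hebbar \cite{Hebbar}, Bamler and Lai \cite{BL}, and Li, Qu, Song, and Wu \cite{LQSW}. These classifications concern ancient solutions. For flows on a finite time interval, precise asymptotics are known for rotationally symmetric examples \cite{AK,AIK,Wu}. Without symmetry, Fang and Li \cite{FL} proved convergence estimates at cylindrical singular points, and Bamler and Lai \cite{BL} developed a quantitative theory of cylindrical regions. We are not aware of an earlier rate that holds at all points of large curvature, including the caps, without a symmetry assumption.

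The paper has three parts. In the first part we prove Theorem \ref{thm.a}. In Section \ref{excess} we introduce a gauge-invariant function $E$ which measures the distance from the models. In Section \ref{necks} we assign to each cross-section of a neck the scale $\lambda$ of the Bryant soliton that fits it. This refines the function $FF_z$ in \cite[Section 4]{Brendle}, and it solves the heat equation up to quadratic errors. In Sections \ref{cylinder} and \ref{bryant} we prove two Liouville theorems, which show that $E$ is governed by $\nabla\lambda$. The first plays the role of Brendle's Neck Improvement Theorem. The second combines his vector field method with the estimate of Anderson and Chow \cite{AC}, which we use as in the vanishing theorem of \cite{BK2}. In Section \ref{logarithmic} we bound the axial derivative of $\lambda$. The Hamilton--Ivey estimate bounds it from one side. If the opposite bound failed, the neck would close up at both ends and the Ricci curvature would be positive.

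In the second part we prove Theorem \ref{thm.b}. Here $\lambda$ is nonnegative, and a neck on which $\lambda$ is small is very close to a Riemannian product (Section \ref{products}). This allows us to adapt the logarithmic gradient estimate of Hamilton \cite{Hamilton2} and Zhang \cite{Zhang} for positive solutions of the heat equation (Section \ref{gradient}). The third part contains the examples for Theorem \ref{thm.c}. The results that we quote are stated in the appendix.

\part{Proof of Theorem \ref{thm.a}}

\section{The distance from the models}
\label{excess}

We fix $\kappa$. The hypotheses of Theorem \ref{thm.a} pass to the universal cover. We call a flow \emph{admissible} if it satisfies them and $M$ is simply connected. At a point $p=(x,t)$ with $R>0$ we write
\[\T=tR,\qquad r=R^{-\frac12},\qquad P(p,L)=B_{g(t)}(x,Lr)\times[t-L^2r^2,t],\]
and we let $\mu$ be the smallest eigenvalue of $R^{-1}\Ric$. We put $\Box=\partial_t-\Delta$, and we write $X\lesssim Y$ for $X\leq CY$.

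A \emph{blow-up sequence} is a sequence of points $p_i$ in admissible flows with $\T(p_i)\to\infty$. We denote by $g_i$ the flows rescaled so that $R(p_i)=1$ and $p_i$ lies at time $0$. By Theorem \ref{limits}, a subsequence converges to a model $(M_\infty,g_\infty,x_\infty)$. We pass to such subsequences without comment.

The Bryant solitons are the metrics $dz^2+F(z)^2g_{S^2}$ with $F_z^2=\varphi(F/\lambda)$, where $\lambda>0$ is the scale, $\varphi(\rho)=\rho^{-2}+O(\rho^{-4})$, and
\[(\rho^2\varphi)'=-\rho^3(1-\varphi)^{-1}\big(\varphi\varphi''-\tfrac12\varphi'^2\big);\]
see \cite{Bryant} and \cite[Section 2]{Brendle}. On the right, $(\rho^2\varphi)''$ has a coefficient of order $\rho^{-1}$. Iteration and interpolation therefore give a complete expansion of $\varphi$ in powers of $\rho^{-2}$, which can be differentiated term by term. So there is a smooth odd function $B(s)=s+O(s^3)$ such that the solutions of
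\begin{equation}
\label{model.ode}
F_z=B(\lambda/F),\qquad |\lambda|/F\text{ small},
\end{equation}
are pieces of the cylinder if $\lambda=0$ and of a Bryant soliton if $\lambda\neq0$.

Let $J^m$ be the list of components of $R^{-1-\frac k2}\nabla^k\Ric$, $0\leq k\leq m$, in an orthonormal frame. Let $\mathcal{M}$ be the set of time slices of models with a chosen point and frame, up to isometry and scaling. The Bryant soliton contributes a copy of $\mathbb{R}^3$, parametrized by the position of the tip in normal coordinates. Near the cylinder we use the coordinates $(\lambda/F,\partial_z)\in\mathbb{R}\times S^2$, taken up to a common sign. This makes $\mathcal{M}$ a closed three-manifold on which every $J^m$ is smooth.

\begin{lemma}
\label{embedding}
The map $J^1$ is an embedding of $\mathcal{M}$. In particular, on the models each $\nabla^m\Ric$ is a fixed smooth function of $(\Ric,\nabla\Ric)$.
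\end{lemma}

\textbf{Proof.}
On the Bryant soliton $\Ric=\nabla^2f>0$ and $\nabla f=-\frac12\Ric^{-1}(\nabla R)$. So $J^1$ smoothly determines the radial vector $R^{-\frac12}\nabla f$. Its length increases from $0$ to $\infty$ with positive derivative, and hence it smoothly determines the position of the tip. The cylinder is distinguished by $\det\Ric=0$. Near it, $\pm\partial_z$ is the lowest eigenvector of $\Ric$, and $R^{-\frac32}\partial_zR=-\sqrt2\,\lambda/F+O(|\lambda/F|^3)$. Thus $J^1$ is an immersion there too. \qed

\begin{definition}
The \emph{excess} $E(p)$ is the Euclidean distance from $J^3(p)$ to the compact submanifold $J^3(\mathcal{M})$.
\end{definition}

The excess is scale invariant and independent of the frame. It tends to $0$ as $\T\to\infty$, uniformly over admissible flows. We fix $\Lambda_0\geq3$ such that $E\leq1$ on $\{\T\geq\Lambda_0\}$. The next statement is a quantitative form of the Cartan--Ambrose--Hicks theorem.

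\begin{proposition}
\label{charts}
Let $p_i=(x_i,t_i)$ be a blow-up sequence. On an exhaustion of $M_\infty$ there are pieces of models $\bar g_i\to g_\infty$ with $R(x_\infty,0)=1$, and local diffeomorphisms $\phi_i$ with $\phi_i(x_\infty)=x_i$, such that the following holds. For each compact set $K\subset M_\infty\times(-\infty,0]$ and each $m$ there is an $L$ such that, for large $i$,
\[\|\phi_i^*g_i-\bar g_i\|_{C^m(K)}\leq L\sup_{P(p_i,L)}E.\]
\end{proposition}

\textbf{Proof.}
Let $\bar g_i$ be a framed model which realizes the distance $E(p_i)$. We write $O(\eps_i)$ for a term that is bounded by $L\sup_{P(p_i,L)}E$ for some fixed $L$.

\textit{Step 1:} Move an orthonormal frame by parallel transport in space, or by $\partial_te=\Ric(e)$ in time. The derivatives of the components of $j=(\Ric,\nabla\Ric)$ are polynomials in $\Ric,\dots,\nabla^3\Ric$. By Lemma \ref{embedding}, $j$ therefore solves a closed system of ODEs on the models, and it solves the same system up to $O(\eps_i)$ on $g_i$. Consider a fixed path from $x_\infty$ and its development in $g_i$, that is, the path whose velocity has the same components in the moving frame. By Gronwall's inequality, the components of $j$ along the two paths agree up to $O(\eps_i)$. Hence so do those of $\nabla^k\Ric$ for $k\leq3$.

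\textit{Step 2:} Let $\gamma$ be a path at time $0$ from $x_\infty$ to $\bar y$. Let $y$ be the endpoint of its development, and let $I$ be the linear isometry which matches the transported frames. Define $\phi_\gamma=\exp_y\circ I\circ\exp_{\bar y}^{-1}$ on a ball of small fixed radius. Extend the frames along radial geodesics and then in time. The coframe and the connection forms solve linear ODEs in these directions, whose coefficients are components of $j$. The differentials of the components of $\nabla^k\Ric$ are expressed by these forms, $\nabla^k\Ric$, and $\nabla^{k+1}\Ric$. So Step 1 shows that $\phi_\gamma^*g_i-\bar g_i=O(\eps_i)$ in $C^2$ on each time slice of a bounded time interval.

Let $S_k$ be the difference of the tensors $\nabla^k\Ric$ of these two flows. Both flows have bounded curvature derivatives of all orders. Subtracting the evolution equations gives
\[|(\partial_t-\Delta_{\bar g_i})S_k|\lesssim|S_0|+\dots+|S_k|+O(\eps_i),\qquad S_{k+1}=\bar\nabla S_k+O(\eps_i).\]
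Interior gradient estimates and induction yield $S_k=O(\eps_i)$ for every $k$, on the ball of half the radius. The ODEs now give $\phi_\gamma^*g_i-\bar g_i=O(\eps_i)$ in every $C^m$.

\textit{Step 3:} Suppose that two maps on a small ball are isometries up to $O(\eps_i)$ in $C^m$, and that their $1$-jets agree up to $O(\eps_i)$ at one point. Then they agree up to $O(\eps_i)$ in $C^{m+1}$, by the transformation rule for Christoffel symbols. Hence $\phi_\gamma$ changes by $O(\eps_i)$ if $\gamma$ is prolonged or deformed within a small ball. Cover $M_\infty$ by a locally finite family of small balls, and join their centers to $x_\infty$ by fixed paths. Since $M_\infty$ is simply connected, the resulting maps agree up to $O(\eps_i)$ on overlaps. We obtain $\phi_i$ by taking their center of mass with respect to a fixed partition of unity, using only the constant path near $x_\infty$. \qed

\medskip
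Arguing by contradiction, we deduce the following uniform statement.

\begin{corollary}
\label{uniform.charts}
For every $L$ there is a constant $C$ such that an admissible flow is $(C\sup_{P(p,C)}E,L)$-close to a model at each point $p$ with $\T(p)\geq C$.
\end{corollary}

Since $\T$ is comparable to $\T(p)$ on $P(p,C)$, Theorems \ref{thm.a} and \ref{thm.b} reduce to pointwise bounds for $E$.

Now let $p_i$ be a blow-up sequence, let $0<\eps_i\to0$, and assume that $\sup_{P(p_i,L)}E=O(\eps_i)$ for every $L$. A subsequence of $\eps_i^{-1}(\phi_i^*g_i-\bar g_i)$ converges to a solution $h$ of the linearized flow $\partial_th=-2\,\delta\Ric[h]$ on $g_\infty$. Here $\delta\Psi[h]$ denotes the first variation of a quantity $\Psi$. We call $h$ the \emph{linearized limit} of $(p_i,\eps_i)$. If $\Psi$ vanishes on the models, then $\eps_i^{-1}\Psi(g_i)\to\delta\Psi[h]$. Moreover, $\eps_i^{-1}E$ converges to the length $e=e[h]$ of the part of $\delta J^3[h]$ normal to $J^3(\mathcal{M})$. At each point $e$ is a seminorm in $h$. It vanishes on Lie derivatives of the metric and on variations through models.

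\section{The scale function on a neck}
\label{necks}

Let
\[\N=\{\T>\Lambda,\ \mu<\mu_0\}.\]
If we choose $\mu_0$ small and then $\Lambda$ large, every point of the closure of $\N$ is the center of a neck which is as long and as fine as we wish. A quantity is called \emph{small} if it can be made arbitrarily small by this choice. We will impose only finitely many such conditions.

A neck carries Hamilton's foliation by spheres of constant mean curvature (Theorem \ref{cmc}). Choose a unit normal $\nu$. Let $\Sigma$ be the leaf through a given point, $4\pi F^2$ its area, $A=\nabla\nu|_{T\Sigma}$ its second fundamental form, and $H$ its mean curvature. We parametrize the leaves $\Sigma_s$ so that the lapse function $v$ has mean value $1$. Then $v-1$ is small. We define
\[\lambda=F\,B^{-1}(FH/2),\qquad a=-\partial_\nu\lambda,\qquad b=|\lambda|\,R^{\frac12}.\]
The functions $a$ and $b$ do not depend on the sign of $\nu$, and $\nabla\lambda=-a\nu$. By construction, $F(s)$ solves \eqref{model.ode} with $\lambda=\lambda(s)$. On a model, $\lambda$ is constant in space and time.

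Using $\partial_tg=-2\Ric$, we regard $\Box\lambda$ and $\Box a$ as smooth functionals of a single metric.

\begin{lemma}
\label{first.order}
Consider a product metric $dz^2+g_\Sigma$ close to a round cylinder. At this metric, the functionals
\[\Box\lambda,\qquad\Box a,\qquad a-\frac1{8\pi}\int_\Sigma\Ric(\nu,\nu)\]
vanish together with their first variations.
\end{lemma}

\textbf{Proof.}
Products remain products under the flow, and they have $\lambda=0$. Perturb the metric, and let $\mathcal{A}(z,t)$ be the area of $\Sigma\times\{z\}$. The Gauss equation, the Gauss--Bonnet theorem, and the variation formulas for the area give, up to quadratic terms,
\[\mathcal{A}_t=-8\pi-\int\Ric(\nu,\nu),\qquad\mathcal{A}_z=\int H,\qquad\mathcal{A}_{zz}=-\int\Ric(\nu,\nu).\]
Moving the surface to a leaf of the foliation changes $H$ to first order by a Laplacian, so it does not change $\int H$. Hence $8\pi\,\delta\lambda=\delta\mathcal{A}_z$ and $8\pi\,\delta a=-\delta\mathcal{A}_{zz}$. As $\delta\mathcal{A}_t=\delta\mathcal{A}_{zz}$, the claims follow. \qed

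\medskip
Let $L_0$ be the constant of Corollary \ref{uniform.charts} for $L=100$. We put
\[\hat E(p)=\sup_{P(p,L_0)}E,\qquad D=r|\Box\lambda|+r^2|\nabla\Box\lambda|.\]
We may assume that $P(p,L_0)\subset\{\T\geq\Lambda_0\}$ for $p\in\N$.

\begin{lemma}
\label{neck.estimates}
On $\N$ the following estimates hold, with constants independent of $\mu_0$ and $\Lambda$:
\begin{itemize}
\item[(i)] $|a|+r|\nabla a|+r|\partial_t\lambda|\lesssim\hat E$.
\item[(ii)] $D+r^2|\Box a|+r^3|\nabla\Box a|\lesssim\hat E(\hat E+b)$.
\item[(iii)] $\big|a-\frac1{8\pi}\int_\Sigma\Ric(\nu,\nu)\big|\lesssim(\hat E+b)^2$.
\item[(iv)] $cb^2-C\hat E\leq\mu\leq Cb^2+C\hat E$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
The rescaled metric is $C\hat E$-close to a model, and this model is $C(\hat E+b)$-close to the cylinder. The quantities in (i) and (ii) vanish on the model. By Lemma \ref{first.order}, the differentials of those in (ii) are $O(\hat E+b)$ on the segment between the two metrics. This gives (i) and (ii). Statement (iii) follows from Taylor's theorem at the cylinder. On the models, \eqref{model.ode} gives $\mu=\frac12b^2+O(b^4)$, which implies (iv). \qed

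\medskip
On $\N$ the quantities
\begin{equation}
\label{small}
b,\qquad\hat E,\qquad r|\nabla\log R|,\qquad r^2|\Delta\log R|,\qquad|r^2\partial_t\log R-1|
\end{equation}
are small. By (iv), there is a constant $b_1>0$ such that $b\geq2b_1$ on the part of $\partial\N$ where $\mu=\mu_0$.

We will apply the maximum principle to bounded subsolutions on open subsets of $\N$. These subsets need not be relatively compact. This causes no difficulty, since the positive part extends by zero to a bounded subsolution on a complete flow of bounded curvature, and it vanishes for small $t$.

\section{The linearized flow on the cylinder}
\label{cylinder}

In this section $g(t)=dz^2+2(1-t)g_{S^2}$ for $t\leq0$, so that $R=(1-t)^{-1}$.

\begin{proposition}
\label{liouville.cylinder}
Let $h$ solve the linearized flow, and suppose that $e\leq C(1-t)^{\frac34}$. Then $\delta\mu=\delta a$. If $\delta a=0$, then $e=0$.
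\end{proposition}

\textbf{Proof.}
The average of $h$ over $SO(3)$ equals $\omega(z,t)g_{S^2}$ modulo Lie derivatives. For this tensor $\delta\mu=\delta a=-\frac12\omega_{zz}$. If $\omega_{zz}=0$, it is a variation through models at each time, and its excess vanishes. Averaging does not change $\delta a$. Since $\mu=O(b^2)$ on the models, we also have $|\delta\mu|\lesssim e$. It therefore suffices to prove that $e=0$ whenever $h$ has average zero.

\textit{Step 1:} View $\Ric$ as an endomorphism. Let $\alpha=R\,\delta\mu$, and let $\chi$ be the trace-free part of the block of $\delta\Ric$ tangent to $S^2$. These quantities and $\delta R$ vanish on Lie derivatives. On the models, two eigenvalues of $\Ric$ coincide, and $\nabla R$ is orthogonal to their eigenspace. Since $\delta R$ has mean zero on each sphere, we obtain
\[|\alpha|+|\chi|+|\delta R|\lesssim R\sup e\lesssim(1-t)^{-\frac14}.\]
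The reaction term for an eigenvalue $\rho_1$ of $\Ric$ is $\rho_1(\rho_2+\rho_3)+(\rho_2-\rho_3)^2$. Linearizing at $(0,\frac R2,\frac R2)$ gives
\[\Box\alpha=R\alpha,\qquad\Box\chi=-R\chi,\qquad\Box\,\delta R=2R(\delta R-\alpha).\]
On spherical harmonics of degree $l$, the Laplacian of the cross-section acts as $-\frac12l(l+1)R$. We apply the maximum principle from time $t_0$ and let $t_0\to-\infty$. This shows that $\chi=0$ and $\alpha=0$, and then that $\delta R$ contains only harmonics of degree $1$.

\textit{Step 2:} Fix $t$. By solving ODEs in $z$, we subtract a Lie derivative of average zero so that $h(\partial_z,\cdot)=0$. Then $\delta R_{zjzk}=-\frac12\partial_z^2h_{jk}$. This vanishes because $\alpha$ and $\chi$ do. Hence $h=h_0+zh_1$ with tensors $h_0,h_1$ on $S^2$, and $\delta R=2\,\delta K[h_0]+2z\,\delta K[h_1]$, where $K$ is the Gauss curvature.

Every symmetric tensor on $S^2$ has the form $\psi g_{S^2}+\Lie_Xg_{S^2}$, and its $\delta K$ is a multiple of $(\Delta_{S^2}+2)\psi$. So $\delta K$ has no component of degree $1$, and it vanishes only for Lie derivatives. It follows that $\delta R=0$ and that $h_0$ and $h_1$ are Lie derivatives. For a vector field $X$ and a function $\psi$ on $S^2$ we have
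\[z\Lie_Xg=\Lie_{zX}g-dz\odot X^\flat,\qquad dz\odot d\psi=\Lie_{\psi\partial_z}g,\]
where $dz\odot\sigma=dz\otimes\sigma+\sigma\otimes dz$. Thus $h(t)=dz\odot\sigma(t)$ modulo Lie derivatives, where $\sigma(t)$ is a coclosed one-form on $S^2$ independent of $z$.

\textit{Step 3:} Write $\sigma=\sum_{l\geq1}\sigma_l$, where $\sigma_l=*d\psi_l$ with $\psi_l$ of degree $l$. The term with $l=1$ is a Lie derivative. For $l\geq2$, a nonzero tensor $dz\odot\sigma_l$ is not a Lie derivative: the vector field would have to be Killing on every sphere, and $\sigma_l$ would be the sum of an exact form and a Killing form. Since $dz\odot\sigma_l$ is trace-free and divergence-free, $-2\,\delta\Ric$ acts on it as the Lichnerowicz Laplacian. Therefore $\partial_t\sigma_l=-\frac12l(l+1)R\,\sigma_l$. By scale invariance, $e[dz\odot\sigma_l(t)]$ is proportional to $(1-t)^{\frac12(l(l+1)-1)}$. The exponent is at least $\frac52$. The growth bound passes to each isotypic component, so $e[dz\odot\sigma_l]=0$. \qed

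\begin{corollary}
\label{improvement}
There are constants $L_1\geq L_0$ and $\delta_1>0$ with the following property. If $p\in\N$ and $b(p)+\T(p)^{-1}<\delta_1$, then $P(p,L_1)\subset\N$ and
\[E(p)\leq\frac12\sup_{P(p,L_1)}\Big(\frac R{R(p)}\Big)^{\frac34}E+L_1\sup_{P(p,L_1)}|a|.\]
\end{corollary}

\textbf{Proof.}
Otherwise the inequality fails with $L_1=i$ along a blow-up sequence $p_i$ which converges to the cylinder and satisfies $P(p_i,i)\subset\N$. The linearized limit of $(p_i,E(p_i))$ has $e\leq2(1-t)^{\frac34}$ and $\delta a=0$, and $e=1$ at the base point. This contradicts Proposition \ref{liouville.cylinder}. \qed

\section{The linearized flow on the Bryant soliton}
\label{bryant}

\begin{proposition}
\label{liouville}
Let $h$ be a linearized limit. Suppose that $e$ is bounded, and that $|\delta a|\leq Cb^\theta$ on the subset $\{\mu<\mu_0\}$ of the limit flow, for some $C$ and some $\theta>0$. Then $e=0$.
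\end{proposition}

\textbf{Proof.}
On the cylinder $b=0$, and Proposition \ref{liouville.cylinder} applies. So assume that the limit $g(t)$ is the Bryant soliton, rescaled to have $R=1$ at the tip. Let $z$ be the distance from the tip and $f$ the potential function vanishing there. Then $1+z$, $1+f$, and $R^{-1}$ are comparable, and $b$ is a constant multiple of $R^{\frac12}$. Constants in this proof may depend on $h$, but not on $t$.

\textit{Step 1:} We show that $e\lesssim R^s$ for every $s$. Assume this for some $s\geq0$. Lemma \ref{neck.estimates}(ii) gives $|\Box\,\delta a|\lesssim R^{s+\frac32}$. On a region $\{R\leq c\}$ we have $\Box R^{s+\frac12}\geq\frac14R^{s+\frac32}$. For large $C$, the function $w=\pm\delta a-CR^{s+\frac12}$ is thus negative on the boundary of this region and satisfies $\Box w\leq-R^{s+\frac32}$ inside. Given $\eta>0$, the hypothesis on $\delta a$ bounds $R$ from below on $\{w\geq\eta\}$. So the spatial maximum of $w$ decreases at a definite rate as long as it exceeds $\eta$. Since $w$ is bounded and the flow is ancient, $w\leq\eta$. Hence $|\delta a|\lesssim R^{s+\frac12}$.

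Let $S=\sup e/(R^{s+\frac12}+\eta)$. Corollary \ref{improvement} passes to the limit, and $\sup_{P(p,L_1)}R/R(p)\to1$ as $R(p)\to0$. This gives $S\leq\max\{C,\frac34S+C\}$ with $C$ independent of $\eta$. Letting $\eta\to0$, we get $e\lesssim R^{s+\frac12}$. The claim follows by induction.

\textit{Step 2:} Let $\Sc$ be the class of time-dependent tensors whose spatial derivatives of all orders are $O(R^s)$ for every $s$, uniformly in $t\leq0$. By an \emph{invariant} we mean a natural tensor $\Psi$ which depends smoothly on a finite jet of the curvature, vanishes on all Bryant solitons, and whose derivatives with respect to the jet grow at most polynomially along $g$. We also allow invariants that are defined only on $\{z\geq1\}$. Covariant derivatives and time derivatives of invariants are invariants. Apply Corollary \ref{uniform.charts} at points of $g_i$ which converge to a given point of the limit. Together with Step 1, this shows that $\delta\Psi\in\Sc$ for every invariant $\Psi$.

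Let $Y=-\frac12\Ric^{-1}(\nabla R)$ and $\rho=R+|Y|^2$. On a Bryant soliton, $\rho$ equals the scalar curvature at the tip, so $\nabla\rho$ and $\partial_t\rho$ are invariants. Hence $\delta\rho$ is a constant modulo $\Sc$. We subtract from $h$ a multiple of $g+2t\Ric$, the variation by parabolic rescaling, to arrange that $\delta\rho\in\Sc$.

\textit{Step 3:} We construct vector fields $X(t)$ such that $k=h-\Lie_Xg\in\Sc$. The tip is a nondegenerate maximum of $R$. Linearizing the normal coordinates centered at this maximum, we find a unique tensor $k_0$ which equals $h$ modulo Lie derivatives and satisfies
\[k_0(\partial_z,\cdot)=0,\qquad\nabla\,\delta R[k_0]=0\text{ at the tip}.\]
The variation of $(\Ric,\nabla\Ric)$ at the tip is bounded. Indeed, its part normal to the models is controlled by $e$, and its tangential part by $\delta\rho$ and $\nabla\delta R$. We linearize the radial ODEs in the proof of Proposition \ref{charts}, using Lemma \ref{embedding} and Step 2 for the higher derivatives of $\Ric$. This bounds all derivatives of $k_0$ on $\{z\leq3\}$, uniformly in $t$.

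On $\{z\geq1\}$, let $X_1$ be the vector field with radial component $\delta R[k_0]/R_z$ whose tangential component vanishes at $z=1$ and makes the mixed components of $\Lie_{X_1}g$ vanish. Then
\[k_1=k_0-\Lie_{X_1}g=\beta\,dz^2+F^2\gamma,\qquad\delta R[k_1]=0,\]
where $\gamma$ is a $z$-dependent tensor on $S^2$. On Bryant solitons, $|\nabla R|$ is a function of $(R,\rho)$. So are the shape operator and the Gauss curvature of the level sets of $R$. Step 2, applied to the three corresponding invariants, gives in turn
\[\beta\in\Sc,\qquad\partial_z\gamma\in\Sc,\qquad\delta K[\gamma]\in\Sc.\]
Thus $\gamma$ converges rapidly to a tensor $\gamma_\infty$ with $\delta K[\gamma_\infty]=0$. As in Section \ref{cylinder}, $\gamma_\infty=\Lie_\xi g_{S^2}$ for a unique $\xi$ orthogonal to the Killing fields, and $\xi$ is bounded with all derivatives. Let $\zeta(z)$ be a cutoff function which is $0$ for $z\leq1$ and $1$ for $z\geq2$. Then $k=k_0-\Lie_{\zeta(X_1+\xi)}g$ lies in $\Sc$.

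\textit{Step 4:} The construction of $k$ is linear in $h$ and takes place on one time slice. It commutes with the symmetry $\partial_t+\Lie_Y$ of the soliton. The tensor $(\partial_t+\Lie_Y)h$ also satisfies $\delta\Psi\in\Sc$ and $\delta\rho\in\Sc$. Hence $\partial_tk\in\Sc$. Since
\[\partial_tk=-2\,\delta\Ric[k]-\Lie_{\partial_tX}g,\]
we get $\Lie_{\partial_tX}g\in\Sc$.

Any vector field $Z$ with $\Lie_Zg\in\Sc$ is a rotation modulo $\Sc$. Indeed, $Z(R)=\delta R[\Lie_Zg]\in\Sc$ controls its radial component on $\{z\geq1\}$. The mixed components of $\Lie_Zg$ then show that its tangential part converges rapidly to a vector field on $S^2$, which is Killing by the tangential components. After subtracting this rotation, we control $Z$ on $\{z\leq1\}$ by integrating $\nabla^2Z=\mathrm{Rm}*Z+\nabla\Lie_Zg*g$.

Recall that $-2\,\delta\Ric[k]=\Delta_Lk-\Lie_{\operatorname{div}k-\frac12\nabla\operatorname{tr}k}\,g$. We conclude that
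\[\partial_tk=\Delta_Lk+\Lie_Zg\qquad\text{for some }Z\in\Sc.\]

\textit{Step 5:} As $\Box f=-1$ and $|\nabla f|\leq1$, we have $\Box(f+100)^{-8}\geq(f+100)^{-9}$. This is the barrier used in \cite[Section 9]{Brendle}. Solve $\partial_tV=\Delta V+\Ric(V)+Z$ with $V(t_0)=0$, and let $t_0\to-\infty$. By Theorem \ref{lichnerowicz}(i) and interior estimates, we obtain an ancient solution with $|V|+|\nabla V|\lesssim R^8$. The tensor $\tilde k=k-\Lie_Vg$ satisfies $\partial_t\tilde k=\Delta_L\tilde k$ and $|\tilde k|\lesssim R^8$.

Suppose that $\sup|\tilde k|/R>0$. This supremum is approached at a bounded distance from the tip. After passing to a limit of time translates, we may assume that it is attained. By Theorem \ref{lichnerowicz}(ii) and the strong maximum principle, $|\tilde k|/R$ is then constant at earlier times, which contradicts its decay. So $\tilde k=0$. Thus $h$ is a Lie derivative up to rescaling, and $e=0$. \qed

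\section{The logarithmic estimate}
\label{logarithmic}

In view of Theorem \ref{ivey} and Corollary \ref{uniform.charts}, Theorem \ref{thm.a} is the case $N=1$ of the next result. We will use the case $N=20$ in the second part.

\begin{proposition}
\label{log.estimate}
Let $N\geq1$ and $C_0\geq0$. Every admissible flow with $\mu\geq-C_0(\log\T)^{-N}$ on $\{\T\geq\Lambda_0\}$ satisfies $E\leq C(\kappa,N,C_0)(\log\T)^{-N}$ there.
\end{proposition}

\textbf{Proof.}
For each flow the supremum of $E(\log\T)^N$ over $\{\T\geq\Lambda_0\}$ is finite, because the curvature is bounded. Suppose that it tends to infinity along a sequence of flows. Choose points $p_i$ at which half of the supremum is exceeded, and put $\T_i=\T(p_i)$ and $\eps=\eps_i=E(p_i)$. Then $\T_i\to\infty$, $\eps\to0$, and $\eps(\log\T_i)^N\to\infty$. In particular, every negative power of $\T_i$ is $o(\eps)$. Let
\[\Omega_j=\N\cap\{\T>\T_i^{j/10}\},\qquad j=1,\dots,4.\]
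On $\Omega_1$, and on the leaves which meet it, we have $\hat E\lesssim\eps$ and $\mu\geq-o(\eps)$.

\textit{Step 1:} We construct barriers. Put $\tilde b=(b^2+\eps^{\frac32})^{\frac12}$ and
\[\Theta_j=\tilde b\,\Big(\eps+(\T_i^{j/10}/\T)^{\frac1{16}}\Big).\]
Then $\Theta_j\leq2\eps\tilde b$ on $\Omega_{j+1}$, and $\Theta_j\geq c\eps$ on $\partial\Omega_j$. By Lemma \ref{neck.estimates}(i), the scale-invariant derivatives of $\lambda$ are $O(\eps)=o(\tilde b)$. In view of \eqref{small}, the only terms in $\Box\Theta_j$ that are not small relative to $R\Theta_j$ come from $\partial_tR$. Up to such terms,
\[\frac{\Box\tilde b}{\tilde b}=\frac{b^2}{2\tilde b^2}R,\qquad\frac{\Box R^{\frac12}}{R^{\frac12}}=\frac R2,\qquad\frac{\Box\T^{-\frac1{16}}}{\T^{-\frac1{16}}}=-\frac R{16}.\]
Therefore
\[\Box(R^{\frac12}\Theta_j)\geq\tfrac18R^{\frac32}\Theta_j\ \text{ on }\Omega_j,\qquad\Box\Theta_j\geq\tfrac18R\Theta_j\ \text{ on }\Omega_j\cap\{b\geq\eps^{\frac34}\}.\]

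\textit{Step 2:} Lemma \ref{neck.estimates}(ii) and the Bochner formula give $|\Box a|\lesssim R\eps\tilde b$ and $\Box|\nabla a|\lesssim R^{\frac32}\eps\tilde b$. Comparing $|\nabla a|$ with $CR^{\frac12}\Theta_1$, we get
\begin{equation}
\label{grad.a}
r|\nabla a|\lesssim\eps\tilde b\quad\text{on }\Omega_2.
\end{equation}
Comparing $\pm a$ with $o(\eps)+C\Theta_j$, we get for each sign the implication
\begin{equation}
\label{propagate}
\pm a\leq o(\eps)\text{ on }\Omega_j\cap\{b\leq\eps^{\frac34}\}\ \Longrightarrow\ \pm a\leq o(\eps)+C\eps b\text{ on }\Omega_{j+1}.
\end{equation}
By Lemma \ref{neck.estimates}(iii), $-a\leq o(\eps)+Cb^2$ on $\Omega_1$. Hence
\begin{equation}
\label{lower.a}
-a\leq o(\eps)+C\eps b\quad\text{on }\Omega_2.
\end{equation}

We also claim that, for every fixed $C_1$,
\begin{equation}
\label{lower.mu}
\mu\geq a+cb^2-o(\eps)\quad\text{on }\Omega_2\cap\{b^2\leq C_1\eps\}.
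\end{equation}
Any sequence of points $q_i$ in these sets converges to the cylinder, and the linearized limit of $(q_i,\eps)$ has bounded $e$. By Proposition \ref{liouville.cylinder}, $\mu(q_i)-\mu(\bar g_i)=a(q_i)+o(\eps)$. Since $\mu(\bar g_i)\geq c\,b(\bar g_i)^2$ and $b(\bar g_i)=b(q_i)+O(\eps)$, the claim follows.

\textit{Step 3:} We show that $a\leq o(\eps)$ on $\Omega_3\cap\{b\leq\eps^{\frac34}\}$. If not, there are points $q=q_i$ in these sets with $a(q)\geq c_0\eps$, where $c_0>0$ is fixed. We work on the time slice of $q$, scaled so that $F(q)=1$, and follow the foliation $\Sigma_s$ from $q\in\Sigma_0$. The leaves stay in $\Omega_2$ as long as $F\leq2$ and $b\leq b_1$. Along the foliation,
\[\lambda'=-av,\qquad(F^2)'=2\lambda\,(1+O(b^2)).\]

Let $s_1=\eta\eps^{-\frac12}$, where $\eta>0$ is a constant. For $|s|\leq s_1$ and large $i$, the bound $|a|\lesssim\eps$ gives $|F-1|\lesssim\eta^2$ and $\tilde b\lesssim\eta\eps^{\frac12}$. By \eqref{grad.a}, $|a-a(q)|\lesssim\eta^2\eps$ on these leaves. We fix $\eta$ so small that $a\geq\frac12c_0\eps$ and $F\leq2$ there. Then $\mu>0$ on these leaves by \eqref{lower.mu}, and $\lambda(s_1)\leq-2c_1\eps^{\frac12}$ for some constant $c_1>0$.

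Now continue past $s_1$ for as long as $\lambda\leq-c_1\eps^{\frac12}$ and $b\leq b_1$. In this range $F^2$ decreases at a rate of at least $c_1\eps^{\frac12}$, so $s-s_1\leq4c_1^{-1}\eps^{-\frac12}$. Also $b\lesssim-F'$. From \eqref{lower.a} we obtain
\[\lambda(s)-\lambda(s_1)\leq o(\eps)(s-s_1)+C\eps\int_{s_1}^s(-F')=o(\eps^{\frac12}).\]
So the condition on $\lambda$ never fails. As $F$ cannot reach $0$, the function $b$ must reach $b_1$. On all of these leaves $b^2\geq c_2\eps$ with $c_2>0$. Where $b^2\geq C_1\eps$ with $C_1$ large, Lemma \ref{neck.estimates}(iv) gives $\mu>0$. Elsewhere this follows from \eqref{lower.a} and \eqref{lower.mu}.

At the points where $b=b_1$, the blow-up limit is a Bryant soliton, and its tip lies on the side on which $F$ decreases. So, for large $i$, the last leaf bounds on that side a ball with positive Ricci curvature. The same argument applies for $s\leq-s_1$. Hence $M$ is the union of the leaves and two such balls. It is compact and has positive Ricci curvature at the time of $q$. By \cite{Hamilton1} this persists up to the final time, which contradicts admissibility.

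\textit{Step 4:} By Step 3, \eqref{propagate}, and \eqref{lower.a}, we have $|a|\leq o(\eps)+C\eps b$ on $\Omega_4$. The linearized limit of $(p_i,\eps)$ thus satisfies $e\leq2$ and $|\delta a|\leq Cb$. By Proposition \ref{liouville}, $e=0$. But $e=1$ at the base point. \qed

\part{Proof of Theorem \ref{thm.b}}

\section{Necks with nonnegative sectional curvature}
\label{products}

In this part all flows are admissible and have nonnegative sectional curvature. We need estimates whose errors are small relative to $\lambda$, even where $b$ is much smaller than $E$.

\begin{lemma}
\label{product.estimate}
The normal $\nu$ can be oriented so that $\lambda\geq0$ on $\N$. With constants independent of $\mu_0$ and $\Lambda$,
\[|a|+r|\partial_\nu\log R|\lesssim b^{\frac{39}{40}},\qquad D\lesssim b^{\frac{39}{20}}.\]
\end{lemma}

\textbf{Proof.}
By the strong maximum principle and uniqueness \cite{CZ}, the flow either splits off a line or has positive sectional curvature for $t>0$. In the first case the leaves are the slices of the product, and all terms vanish. In the second case $M$ is noncompact, hence diffeomorphic to $\mathbb{R}^3$. Each leaf then bounds a compact region, and we let $\nu$ point out of it.

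Scale so that $r=1$ at the given point. All derivatives of the metric and of the foliation are bounded. By interpolation, a quantity with bounded derivatives which is $O(\eta)$ in $L^1$ is $O(\eta^\vartheta)$ in $C^m$ for all $m$ and all $\vartheta<1$. We write $O(\eta^{1-})$ for such a bound.

Let $\beta$ be a Busemann function, with the sign that makes it convex. At almost every point, $\nabla\beta$ is the initial velocity of a ray. A ray has to pass through the outer end of the neck, so $\beta_\nu=\langle\nabla\beta,\nu\rangle\geq\frac12$. Convexity implies that, on almost every leaf $\Sigma$,
\[G=\nabla_\Sigma^2\beta+\beta_\nu A\]
is a nonnegative tensor-valued measure. This can be justified by smoothing $\beta$ as in \cite{GW}. The total trace of $G$ is $H\int_\Sigma\beta_\nu$. So $H\geq0$, and $G$ has mass $O(H)$. Then $\Delta_\Sigma\beta$ has mass $O(H)$ as well, and the Green's function representation gives $\|\nabla^\Sigma\beta\|_{L^1}\lesssim H$. Note that $0\leq1-\beta_\nu\leq|\nabla^\Sigma\beta|$. We pair the identity
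\[A=G-\nabla_\Sigma^2\beta+(1-\beta_\nu)A\]
with $A$ and integrate by parts once. This gives $\|A\|_{L^2}^2\lesssim H\|A\|_{C^1}$. By interpolation, $A=O(H^{1-})$. By continuity this holds on every leaf.

Let $\Sigma_0$ be the leaf through the given point. The variation formula
\[H'=-\Delta_\Sigma v-(|A|^2+\Ric(\nu,\nu))v\]
shows after integration that $H'\leq0$ and $\|\Delta_\Sigma v\|_{L^1}\lesssim|H'|$. On the collar $0\leq s\leq1$ we therefore have $0\leq H\lesssim b$, and $v-1$ is $O(b)$ in $L^1$. Write the metric on the collar as $v^2ds^2+g_s$, so that $\partial_sg_s=2vA$. It follows that
\[g-(ds^2+g_0)=O(b^{1-})\quad\text{in every }C^m,\text{ up to the boundary.}\]
Extend this difference across the boundary with a comparable norm. The new metric has the same leaves in the collar, so by continuity it has the same values of $a$, $\partial_\nu R$, $\Box\lambda$, and $\nabla\Box\lambda$ on $\Sigma_0$. The first two vanish for the product $ds^2+g_0$. The last two vanish there to second order by Lemma \ref{first.order}. \qed

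\section{A gradient estimate for the scale function}
\label{gradient}

Let $W=(\T^{-1}\log\T)^{\frac12}$. By Corollary \ref{uniform.charts}, Theorem \ref{thm.b} follows once we bound
\[Q=\sup_{\{\T\geq\Lambda_0\}}E/W\]
in terms of $\kappa$. Suppose that $Q=Q_i\to\infty$ along a sequence of flows. Put $\sigma=QW$, so that $E\leq\sigma$, and $\hat E\lesssim\sigma$ on $\N$.

We add to $\lambda$ a positive constant $\eta_i$ with $\eta_i\sup R^{\frac12}\to0$, and from now on $\lambda$ and $b=\lambda R^{\frac12}$ denote the modified functions. This does not change $a$ or $D$, and all upper bounds in terms of $b$ remain valid. On $\N$ we define
\[y=\Big(\log\frac{\sqrt t}{\lambda}\Big)^{\frac12}=\Big(\frac12\log\T+\log\frac1b\Big)^{\frac12},\qquad u=|\nabla y|=\frac{|a|}{2\lambda y},\]
and
\[\chi=1-\frac\Lambda\T,\qquad U=\sup_\N\sqrt t\,\chi u,\qquad K=Q+U.\]
Note that $y\geq1$, and that $U$ is finite because $\lambda\geq\eta_i$.

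\begin{lemma}
\label{refined}
On $\N$ we have $\hat E\lesssim KW(b+\sigma^{\frac12})$ and $D\lesssim KWb^{\frac{23}{20}}$.
\end{lemma}

\textbf{Proof.}
Put $\hat b=b+\sigma^{\frac12}$, so that $\hat b\geq\T^{-\frac14}$. Let
\[w=KW\hat b=K\,(t^{-1}\log\T)^{\frac12}\,(\lambda+\sigma^{\frac12}r),\qquad S=\sup_\N E/w<\infty.\]
Let $c_1>0$. Where $\hat b\geq c_1$, we have $\hat E\lesssim\sigma\leq w/c_1$.

Now let $\hat b(p)<c_1$, and let $o(1)$ refer to $c_1\to0$. On $P(p,L_1)$, the functions $t$ and $\log\T$ are constant up to a factor $1+o(1)$, and $(1-o(1))r(p)\leq r\lesssim r(p)$. Thus $\sigma^{\frac12}r$ is proportional to $r^{\frac32}$ up to a factor $1+o(1)$. By Lemma \ref{neck.estimates}(i),
\[|\lambda-\lambda(p)|\lesssim\sigma(p)r(p)=o(1)\,\hat b(p)r(p).\]
For suitable $c_1$ it follows that $(R/R(p))^{\frac34}w\leq\frac32w(p)$ on $P(p,L_1)$. On this set $\chi\geq\frac12$. Since $by$ is increasing in $b$ for fixed $\T$, we also get
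\[|a|\leq4U\,\T^{-\frac12}\,by\lesssim UW\hat b\lesssim w(p).\]
Corollary \ref{improvement} gives $E(p)\leq(\frac34S+C)w(p)$. Therefore $S\leq C$. As $L_1\geq L_0$, the bound for $\hat E$ follows.

If $b\geq\sigma^{\frac54}$, then $\hat E\lesssim KWb^{\frac25}$ and $\hat E+b\lesssim b^{\frac45}$. So $D\lesssim KWb^{\frac65}$ by Lemma \ref{neck.estimates}(ii). If $b\leq\sigma^{\frac54}$, then Lemma \ref{product.estimate} gives $D\lesssim b^{\frac45}b^{\frac{23}{20}}\leq\sigma b^{\frac{23}{20}}$. \qed

\begin{proposition}
\label{hamilton}
There is a constant $C_*$ such that, for every $\delta>0$ and all sufficiently large $i$,
\[\sqrt t\,u\leq K\big(\delta\chi^{-1}+C_*b^{\frac1{10}}\big)\quad\text{on }\N.\]
\end{proposition}

\textbf{Proof.}
A direct computation gives
\[\Box y=-\Big(2y-\frac1y\Big)u^2+\frac1{4ty}-\frac{\Box\lambda}{2y\lambda}.\]
Let $X=(4y-\frac2y)\nabla y$ and $\mathcal{P}=\Box+X\cdot\nabla$. The vector field $X$ is normal to the leaves, and $|X|\leq2\xi$, where $\xi=|a|/\lambda=2yu$. Where $u>0$, the Bochner formula yields
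\[\mathcal{P}u\leq-2u^3+\Big|\nabla\frac{\Box\lambda}{2y\lambda}\Big|\leq-2u^3+\frac{CRD}{y\lambda}\Big(1+\frac{|a|}b\Big).\]
We have $y\lambda\geq c\sqrt t\,Wb$, and $1+|a|/b\lesssim b^{-\frac1{20}}$ by Lemma \ref{product.estimate}. With Lemma \ref{refined} we obtain
\begin{equation}
\label{Pu}
\mathcal{P}u\leq-2u^3+CKt^{-\frac12}Rb^{\frac1{10}}.
\end{equation}

Next we examine the two terms of the barrier. The curvature derivative estimates give $|\Box\chi|+|\nabla\chi|^2\lesssim t^{-1}$. By Lemma \ref{product.estimate},
\[|X\cdot\nabla\chi|\lesssim\T^{-1}\xi\,|\partial_\nu\log R|\lesssim t^{-1}.\]
Hence
\begin{equation}
\label{Pchi}
\mathcal{P}(t^{-\frac12}\chi^{-1})\geq-Ct^{-\frac32}\chi^{-3}.
\end{equation}
Moreover,
\[\Box\log b=\frac{\Box\lambda}\lambda+\xi^2+\frac12\Box\log R,\qquad\Box\log R\geq\frac23R.\]
Here $|\Box\lambda|/\lambda\lesssim Rb^{\frac{19}{20}}$. This term, $|\nabla\log R|^2$, and $t^{-1}$ are small multiples of $R$. Therefore
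\begin{equation}
\label{Pb}
\mathcal{P}(t^{-\frac12}b^{\frac1{10}})\geq t^{-\frac12}b^{\frac1{10}}(2c_2R-C_2\xi^2)
\end{equation}
for some constants $c_2,C_2>0$.

Let $\Phi=Kt^{-\frac12}(\delta\chi^{-1}+C_*b^{\frac1{10}})$. Where $\T=\Lambda$, this function is infinite. Where $\mu=\mu_0$, we have $b\geq2b_1$ and so $u\lesssim\sigma/(y\lambda)\lesssim Qt^{-\frac12}$. We fix $C_*$ so large that $u<\Phi$ on $\partial\N$ and that $c_2C_*$ exceeds the constant in \eqref{Pu}.

Consider a point where $u>\Phi$. For large $i$, the inequality $u^3\geq(\delta K)^3t^{-\frac32}\chi^{-3}$ absorbs the contribution of \eqref{Pchi}. From \eqref{Pu} and \eqref{Pb} we get
\[\mathcal{P}(u-\Phi)\leq-u^3+C_*Kt^{-\frac12}b^{\frac1{10}}(C_2\xi^2-c_2R).\]
We claim that the right side is nonpositive. We may assume that $C_2\xi^2>c_2R$. By Proposition \ref{log.estimate} with $N=20$ and $C_0=0$,
\[b\lesssim|a|\lesssim\hat E\lesssim(\log\T)^{-20}.\]
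Hence $y^2\lesssim b^{-\frac1{20}}$, and the second term is at most $C_3Kt^{-\frac12}b^{\frac1{20}}u^2$. Since $u>\delta Kt^{-\frac12}$, the claim holds if $C_3b^{\frac1{20}}\leq\delta$. In the remaining case $b\geq c(\delta)$, and thus $\T\leq C(\delta)$. Then $\sqrt t\,u\lesssim\T^{\frac12}/b\leq C(\delta)$. This contradicts $\sqrt t\,u>\delta K$ when $i$ is large.

For each flow, $u$ and $X$ are bounded. The maximum principle now gives $u\leq\Phi$. \qed

\medskip
We finish the proof of Theorem \ref{thm.b}. Take $\delta=\frac14$. Where $C_*b^{\frac1{10}}\leq\frac14$, Proposition \ref{hamilton} gives $\sqrt t\,\chi u\leq\frac12(Q+U)$. Elsewhere $b$ is bounded from below, and $\sqrt t\,u\lesssim Q$. Hence $K\lesssim Q$, and Lemma \ref{refined} becomes
\begin{equation}
\label{final.E}
E\lesssim\sigma(b+\sigma^{\frac12})\quad\text{on }\N.
\end{equation}

Choose $p_i$ with $E(p_i)\geq\frac12\sigma(p_i)$, and put $\eps_i=\sigma(p_i)$. Since $E\leq1$ and $Q\to\infty$, we have $\T(p_i)\to\infty$ and therefore $\eps_i\to0$. By \eqref{final.E}, the limit is not the cylinder. So it is a Bryant soliton, and on compact subsets $\sigma/\eps_i\to R^{-\frac12}$. On the part where $\mu<\mu_0$, the function $b$ converges to a constant multiple of $R^{\frac12}$. Thus $b\sigma/\eps_i$ converges to a constant there, and $y^2/\log\T\to\frac12$.

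Consider the linearized limit of $(p_i,\eps_i)$. By \eqref{final.E} and the bound $E\leq\sigma$, its excess $e$ is bounded. On compact subsets of $\{\mu<\mu_0\}$, Proposition \ref{hamilton} gives, for every $\delta>0$ and large $i$,
\[|a|=2\lambda yu\lesssim b\sigma\,(\delta+b^{\frac1{10}}).\]
So the variation of $a$ is bounded by $Cb^{\frac1{10}}$. By Proposition \ref{liouville}, $e=0$. But $e\geq\frac12$ at the base point. This contradiction proves Theorem \ref{thm.b}.

\part{Proof of Theorem \ref{thm.c}}

\section{Two examples}
\label{examples}

If the flow is $(\eps,5)$-close to a model at $p$ with $\eps$ small, then $E(p)\lesssim\eps$. So it suffices to bound $E$ from below. Both examples have the form $ds^2+F^2g_{S^2}$, where $s$ is arclength, and both are noncollapsed by \cite{Perelman1}. With time derivatives taken at fixed points of the manifold,
\begin{equation}
\label{symmetric}
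\partial_tF^2=(F^2)_{ss}-2,\qquad[\partial_t,\partial_s]=\Ric_{ss}\,\partial_s,\qquad\Ric_{ss}=-2F_{ss}/F.
\end{equation}

On $S^3$, the rate of Theorem \ref{thm.a} appears in the neckpinches of Angenent and Knopf \cite{AK}. The following noncompact example needs only a short argument.

\begin{proposition}
The flow on $S^2\times\mathbb{R}$ with initial metric $dz^2+(2-\cos z)^2g_{S^2}$ has a finite singular time $T$, and it does not satisfy $E=o(1/\log R)$ as $R\to\infty$.
\end{proposition}

\textbf{Proof.}
The flow covers a flow on $S^2\times S^1$, and $T<\infty$ by \eqref{symmetric}. If a blow-up limit were a Bryant soliton, $R$ would have an isolated local maximum. This point would be fixed by $SO(3)$, which is impossible. So all points of large curvature lie on necks. There $\partial_tR\geq\frac12R^2$, and hence $R\lesssim(T-t)^{-1}$. By symmetry the axis of such a neck is $\partial_s$, so $(1-F_s^2)/F^2$ is close to $\frac12R$. Thus $\liminf_{t\to T}\min F=0$.

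The function $w=FF_s$ satisfies $w_t=w_{ss}+\Ric_{ss}w$. By reflection symmetry it vanishes at $z=0$ and $z=\pi$. So it stays nonnegative in between, and $F$ is smallest at $z=0$. There $\partial_tF^2\geq-2$, which gives $F^2\leq2(T-t)$.

Suppose that $E=o(1/\log R)$. The models have $\Ric\geq0$, so
\[\omega(t)=\sup\,(-\Ric_{ss})_+=o\Big(\frac1{(T-t)|\log(T-t)|}\Big).\]
Measure $s$ from $z=0$. For $0\leq z\leq\pi$ we have $s_t\leq\omega s$ and
\[s_t=\int_0^s\frac{2F_{ss}}F=\frac{2F_s}F+\int_0^s\frac{2F_s^2}{F^2}\geq0.\]
In particular, this interval always has length at least $\pi$. Initially $w\geq\sin s$. Since $s\cos s\leq\sin s$ on $[0,\pi]$, the maximum principle gives
\[w\geq\exp\Big(-t-2\int_0^t\omega\Big)\sin s\qquad\text{for }0\leq s\leq\pi.\]
Hence $w_s\geq|\log(T-t)|^{-o(1)}$ at $s=0$. At the same point $w_s=FF_{ss}\leq(T-t)\omega=o(|\log(T-t)|^{-1})$. This is a contradiction. \qed

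\begin{proposition}
Perelman's standard solution does not satisfy $E=o(W)$ as $R\to\infty$.
\end{proposition}

\textbf{Proof.}
We use Theorem \ref{standard}, and write $\tau=1-t$ and $F_\infty=\sqrt{2\tau}$. The function $F$ is concave, $0\leq F_s\leq1$, and $F\to F_\infty$ at infinity.

\textit{Step 1:} We bound the distance traveled by the tip. Let $s$ be the distance from the tip, and put $z=s+\zeta(t)$, where
\[\zeta'(t)=\int_0^\infty\Ric_{ss}\,ds.\]
We choose $\zeta(0)$ so that the initial metric is cylindrical on $\{z\geq0\}$. A fixed point of the manifold has velocity $z_t=\int_s^\infty\Ric_{ss}\leq2F_z/F$. Extend $F$ by $0$ for $z<\zeta$, and let $q=F_\infty^2-F^2\geq0$. This function is $C^1$ in $z$. With the time derivative now taken at fixed $z$, \eqref{symmetric} gives
\[q_t\leq q_{zz}+4F_z^2\leq q_{zz}+4F_z\]
weakly on the whole line.

Let $k>0$ and $\psi(z)=\frac12e^{kn}/\cosh(k(z-n))$. Then $|\psi'|\leq k\psi$ and $\psi''\leq k^2\psi$. Since
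\[\int F_z\psi=\int(F_\infty-F)\psi'\leq\frac k{F_\infty}\int q\psi,\]
we obtain $\frac d{dt}\int q\psi\leq(k^2+4k/F_\infty)\int q\psi$. We integrate in time and let $n\to\infty$, so that $\psi$ increases to $e^{kz}$. This yields
\[\frac{2\tau}ke^{k\zeta}\leq\int q\,e^{kz}\,dz\leq\frac2k\,e^{k^2+6k}.\]
The choice $k=|\log\tau|^{\frac12}$ gives
\begin{equation}
\label{tip}
\zeta(t)\leq2|\log\tau|^{\frac12}+6.
\end{equation}

\textit{Step 2:} Let $R_{\max}(t)=\sup R(\cdot,t)$, and let $t$ be close to $1$. No point of $\N$ has $R\geq\frac12R_{\max}$. Otherwise we follow the foliation inward from that point. The area decreases, and we leave $\N$ at a point with $\mu=\mu_0$ and $R\geq\frac14R_{\max}$. Near this point the flow is close to a Bryant soliton. As $\mu_0$ is small, the curvature near the tip of that soliton exceeds $R_{\max}$, which is absurd.

Since the end of the manifold lies in $\N$, the supremum is attained, and $\mu\geq\mu_0$ at each maximum point. By the derivative estimates, $\Ric\geq cR_{\max}$ on a ball of radius $cR_{\max}^{-\frac12}$ about such a point. Writing $\varrho=R_{\max}^{-\frac12}$, we get $\zeta'\geq c/\varrho$.

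At a maximum point $\nabla R=0$, so the nearest jet in $J^3(\mathcal{M})$ is within $O(E)$ of the jet at the tip of the Bryant soliton. At that tip $\Delta R+2|\Ric|^2=0$. Hence $|\partial_tR|\lesssim R^2E$ at each maximum point.

Now suppose that $E=o(W)$. Then $|\varrho'|=o(|\log\varrho|^{\frac12})$ almost everywhere as $t\to1$. Since $\varrho\to0$, integration gives $\varrho=o(\tau|\log\tau|^{\frac12})$. Integrating $\zeta'\geq c/\varrho$, we find that $\zeta/|\log\tau|^{\frac12}\to\infty$. This contradicts \eqref{tip}. \qed

\medskip
The two propositions together prove Theorem \ref{thm.c}.

\appendix

\section{Results quoted from the literature}

\begin{theorem}[Hamilton--Ivey; see \cite{Hamilton4} and {\cite[Appendix B]{KL}}]
\label{ivey}
Consider a complete three-dimensional Ricci flow on $[0,T]$ with bounded curvature. If the smallest sectional curvature at $(x,t)$ is $-k<0$, then $R\geq2k(\log(2kt)-3)$. In particular, $\mu\geq-C/\log\T$ on $\{\T\geq2\}$ for a universal constant $C$.
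\end{theorem}

\begin{theorem}[Perelman, Brendle]
\label{limits}
Along every blow-up sequence, a subsequence of the rescaled flows converges smoothly on $(-\infty,0]$ to the shrinking cylinder $S^2\times\mathbb{R}$ or to a Bryant soliton.
\end{theorem}

\textbf{Proof.}
By \cite[Theorem 12.1]{Perelman1}, in the form given in \cite[Theorem 52.7]{KL}, a subsequence converges to an ancient $\kappa$-solution. A compact limit would be simply connected and would have positive curvature. Then $M$ would be compact with positive Ricci curvature, at that time and afterwards, contrary to admissibility. By \cite[Theorem 1.3]{Brendle}, a noncompact limit is a Bryant soliton, the cylinder, or a quotient of the cylinder. A noncompact proper quotient contains an embedded $\mathbb{RP}^2$, which cannot be embedded in a simply connected three-manifold. \qed

\begin{theorem}[Hamilton \cite{Hamilton3}]
\label{cmc}
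A metric which is sufficiently close to a piece of the round cylinder has, away from the boundary, a unique foliation by spheres of constant mean curvature close to the cross-sections. The leaves are obtained from the implicit function theorem and depend smoothly on the metric.
\end{theorem}

\begin{theorem}
\label{lichnerowicz}
Let $g(t)$ be a three-dimensional Ricci flow.
\begin{itemize}
\item[(i)] \textup{(Brendle \cite[Section 5]{Brendle}.)} If $\partial_tV=\Delta V+\Ric(V)+Z$, then $\Box|V|\leq|Z|$ where $V\neq0$, and $(\partial_t-\Delta_L)\Lie_Vg=\Lie_Zg$.
\item[(ii)] \textup{(Anderson--Chow \cite{AC}.)} If $\Ric>0$ and $\partial_tk=\Delta_Lk$, then
\[(\Box-2\nabla\log R\cdot\nabla)\,\frac{|k|^2}{R^2}\leq0.\]
\end{itemize}
\end{theorem}

\begin{theorem}[Perelman {\cite[Section 2]{Perelman2}}; see also \cite{KL}]
\label{standard}
The standard solution is a complete, noncollapsed, rotationally symmetric Ricci flow on $\mathbb{R}^3\times[0,1)$. Its sectional curvature is nonnegative, positive for $t>0$, and bounded on compact time intervals. Its initial metric is a round half-cylinder of scalar curvature $1$ outside a compact set. At time $t$ it is asymptotic to the round cylinder of scalar curvature $(1-t)^{-1}$.
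\end{theorem}

\end{document}
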